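# Natural (in)direct effects under time-varying confounding: From sharp bounds to exact conditions for identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natural direct and indirect effects are generally not identified when exposure affects a mediator-outcome confounder, as it typically does when mediators are measured repeatedly. This paper determines what the data do say about these effects, for any number of visits. Under the structural equation model with independent errors, a backward recursion with one optimal transport step per confounder gives valid bounds. We prove that they are sharp when, among the confounders before the last, at most one is discrete and the rest are continuous. One cannot be replaced by two. With two early discrete confounders, Bell inequalities constrain the effects, the recursion can be uninformative although the effects are nearly identified, and computing the sharp bounds is NP-hard. For all variable types, we give a necessary and sufficient condition for point identification. For discrete data we also obtain sharp bounds under two weaker models, one allowing unmeasured causes of the confounders and outcome, the other making no cross-world assumption. Both are linear programs of size polynomial in the table of observed probabilities.

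## 1 Introduction

Natural direct and indirect effects [16, 19] split a total effect into a part that operates through a mediator and a part that does not. Their estimation is well developed, and Nguyen et al. [15] organize a range of estimators by their robustness properties. These estimators rest on a cross-world independence assumption, which fails when exposure affects a confounder of the mediator-outcome relationship [2]. Nguyen et al. set that problem aside and point to bounds and sensitivity analysis as remedies. The problem is hard to avoid in longitudinal studies, where the participant's condition at each visit responds to exposure and influences the next mediator. The usual response is to estimate interventional effects instead [25], although these can be nonzero when there is no mediation for any individual [13].

Much is known when there is a single visit. Robins and Richardson [20] bounded natural effects without cross-world independence, and Tchetgen Tchetgen and Phiri [23] allowed a post-exposure confounder. Miles et al. [14] treated polytomous variables and, under independent errors, optimized over the joint law of the confounder's two potential values. Related work gives sufficient conditions for identification [24] and sensitivity analyses [8, 12]; a recent preprint also studies sharp analysis with such a confounder [29]. With several visits and discrete data, general-purpose methods [9, 28] express the bounds as polynomial programs over response types, whose number is exponential in the number of histories. We know of no earlier characterization of the sharp bounds for several visits beyond these programs, and of none for continuous variables.

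This paper gives that characterization. Our main result is that a simple backward recursion yields the sharp bounds under independent errors, together with the exact list of discrete and continuous confounder patterns for which it always does so (Theorems 2 and 3). We then characterize the observed distributions at which natural effects are point identified (Theorem 4). Finally we solve the discrete problem under two weaker sets of assumptions (Theorems 5 and 6).

Several of our tools come from other fields. The recursion is the dynamic program of bicausal optimal transport [3, 22], which has been connected to causal graphs in [6]. Approximation of bicausal couplings by invertible ones is studied in [4], and gluing distributions along a forest goes back to Vorob'ev [27]. These tools do not by themselves settle the causal question. A bicausal coupling may consult the histories under both exposure conditions, whereas a structural equation sees only one. Our work consists in finding out when this difference matters.

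All proofs are in the Technical Appendix.

## 2 Preliminaries

### 2.1 Effect definitions

We observe baseline covariates $C$, a binary exposure $A$, and then
$$L_1,M_1,\ \dots,\ L_T,M_T,\ Y,$$
where the $L_t$ are confounders, the $M_t$ are mediators and $Y$ is a bounded outcome. Confounders and mediators may be multivariate. Let $\bar M_0$ be the mediator trajectory under no exposure, and let $\theta=\mathrm E[Y_{1\bar M_0}]$. In the notation of [15],
$$\mathrm{NDE}_0=\theta-\mathrm E[Y_0],\qquad \mathrm{NIE}_1=\mathrm E[Y_1]-\theta .$$
The means $\mathrm E[Y_0]$ and $\mathrm E[Y_1]$ are identified under every model below. Sharp bounds on $\theta$ therefore give sharp bounds on both effects.

A slightly more general notation shortens the arguments. Call the post-exposure variables $V_1,\dots,V_K$. A *history* for $V_j$ is a value $h$ of $(C,V_1,\dots,V_{j-1})$, and $V_j(a,h)$ is the potential value of $V_j$ under exposure $a$ and history $h$. We build two trajectories $X^0$ and $X^1$, called *arms*, which both start at $C$. Each variable is assigned one of two roles.

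- If $V_j$ is *split*, each arm generates its own value: $X_j^a=V_j(a,X^a_{<j})$.
- If $V_j$ is *shared from arm* $b$, that arm's value is imposed on both: $X_j^0=X_j^1=V_j(b,X^b_{<j})$.

The target is $\theta=\mathrm E[f(X^0,X^1)]$ for a bounded continuous $f$.

For natural effects, the confounders are split, the mediators are shared from arm 0, the outcome is shared from arm 1, and $f$ returns the outcome. If every variable is shared, we obtain the path-specific effects with no recanting witness [2]. If every variable is split, we obtain features of the joint law of $(Y_0,Y_1)$.

### 2.2 Assumptions

***Regularity and positivity.*** State spaces are Polish. The conditional law $p_j^a(\cdot\mid h)$ of $V_j$ given $A=a$ and history $h$ is weakly continuous in $h$, which is automatic for discrete data. We regard these laws as given at every history. Under positivity (histories have full support in both exposure groups) the observed distribution determines them.

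We call $V_j$ *discrete* if its state space is finite, and *continuous* if every $p_j^a(\cdot\mid h)$ is atomless. A vector with at least one continuous component is continuous in this sense.

***Independent errors.*** Until Section 6 we assume that
$$V_j(a,h)=F_j(a,h,\varepsilon_j)\sim p_j^a(\cdot\mid h)\qquad\text{for all }a,h. \tag{1}$$
Here the $F_j$ are Borel, and the errors $\varepsilon_1,\dots,\varepsilon_K$ are independent of one another and of $(C,A)$. When there is no post-exposure confounder, this model implies the unconfoundedness assumptions in [15].

The *identified set* $\Theta$ is the set of values of $\theta$ over all models satisfying (1). Bounds are *sharp* if they equal $\inf\Theta$ and $\sup\Theta$.

### 2.3 A heuristic view that clarifies the task

Picture two people in separate rooms, one for each arm. At step $j$ both are handed the same random number $\varepsilon_j$, and each writes down a value that must have the prescribed conditional law. They may agree on a strategy beforehand. Once they start, each sees only their own record and the current random number. We want the largest and smallest expected payoff they can achieve.

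If each could also see the other's record, they could choose the best joint law at every step. That is the calculation in Section 3.1. The difficulty is that they cannot see it.

## 3 Bounds from a backward recursion

### 3.1 The recursion

Let $s=(h^0,h^1)$ be a pair of histories for $V_j$. Write $(s,u,v)$ for the pair obtained by appending $u$ to $h^0$ and $v$ to $h^1$. Let $\Pi_j(s)$ be the set of joint laws with marginals $p_j^0(\cdot\mid h^0)$ and $p_j^1(\cdot\mid h^1)$.

Start from $\overline W_K=f$ and work backwards:
$$\overline W_{j-1}(s)=\begin{cases}\displaystyle\int \overline W_j(s,v,v)\,p_j^b(dv\mid h^b)&\text{if $V_j$ is shared from arm }b,\\[2mm] \displaystyle\sup_{\pi\in\Pi_j(s)}\int \overline W_j(s,u,v)\,\pi(du,dv)&\text{if $V_j$ is split.}\end{cases}\tag{2}$$
Set $\overline\theta=\mathrm E[\overline W_0(C,C)]$. Define $\underline W_j$ and $\underline\theta$ with infima in place of suprema. Define $W_j^\perp$ and $\theta^\perp$ by using the product of the two marginals at every split step.

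For natural effects, $\theta^\perp$ is the interventional analogue of $\theta$ [25]. It is the mean outcome under exposure when the mediator trajectory is drawn independently from the law of $\bar M_0$ given $C$. The recursion is thus an iterated regression in which each average over a confounder is replaced by an optimization.

**Theorem 1.** *The set $\Theta$ is an interval, and $\theta^\perp\in\Theta\subseteq[\underline\theta,\overline\theta]$.*

### 3.2 When the bounds are sharp

**Theorem 2.** *Suppose that, among the split variables other than the last, at most one is discrete and the rest are continuous. The last split variable and all shared variables may be of any type. Then*
$$\inf\Theta=\underline\theta,\qquad \sup\Theta=\overline\theta .$$
*If in addition all state spaces are finite, then $\Theta=[\underline\theta,\overline\theta]$.*

For natural effects, the theorem covers any number of visits with continuous confounders. It also covers two visits with discrete confounders. No restriction is placed on the type of the mediators.

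Two ideas drive the proof. A continuous variable can carry, in its fine detail, the random number that produced it, so each arm can reconstruct the other's record. A discrete variable cannot do this. However, an optimal joint law for two discrete variables can be chosen so that its support, viewed as a bipartite graph, has no cycle. Along such a graph the arms can still coordinate, and later continuous steps create no cycles.

The following consequence applies to variables of every type.

**Corollary 1.** *Attach to each split variable an independent uniform coordinate that enters neither $f$ nor any later conditional law. In the enlarged model the sharp bounds are $\underline\theta$ and $\overline\theta$.*

So any improvement on (2) must rule out even intermediate variables that affect no conditional distribution.

### 3.3 Two illustrations

***Binary confounders.*** At a split step, let $p^a$ be the probability of the value 1 in arm $a$, and let
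$$\Delta=\overline W_j(s,1,1)-\overline W_j(s,1,0)-\overline W_j(s,0,1)+\overline W_j(s,0,0).$$
Then $\overline W_{j-1}(s)$ is the average of $\overline W_j$ under the product law, plus
$$\max\Big\{\Delta\big[\min(p^0,p^1)-p^0p^1\big],\ \Delta\big[\max(p^0+p^1-1,0)-p^0p^1\big]\Big\}.$$

***Linear models with interactions.*** Suppose the confounders are scalar, and confounders and mediators follow linear Gaussian regressions within each exposure group. Suppose the outcome regression is quadratic. The outcome is then unbounded, but the problem can be solved directly.

Let $\xi_t^a$ be the standardized innovation of $L_t$ in arm $a$. Innovations at different steps are uncorrelated, so
$$\theta=\theta^\perp+\sum_tw_t\,\mathrm E[\xi_t^0\xi_t^1],$$
where $w_t$ is the coefficient of $\xi^0_t\xi^1_t$ in the outcome regression written in terms of innovations. Taking $\xi_t^1=\pm\xi_t^0$ shows that the sharp bounds are $\theta^\perp\pm\sum_t|w_t|$. They are narrow when the interactions are weak.

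## 4 With two early discrete confounders

The condition in Theorem 2 is exactly the right one.

**Theorem 3.** *Consider $\theta=\mathrm E[Y_{1\bar M_0}]$ with a binary outcome.*

*(a) Fix $T\ge3$. Declare each $L_t$ discrete or continuous, with at least two of $L_1,\dots,L_{T-1}$ discrete. For every $\eta\in(0,1/2)$ there is an observed distribution of this type, satisfying positivity, for which*
$$[\underline\theta,\overline\theta]\supseteq[\eta,1-\eta]\qquad\text{but}\qquad\Theta\subseteq[\tfrac12-\eta,\tfrac12+\eta].$$

*(b) For $T=3$ and discrete data, computing $\max\Theta$ from strictly positive rational tables of conditional probabilities is NP-hard.*

The two early confounders can give each arm a random value that the other arm cannot learn. The last confounder then plays the part of the answers in a Bell experiment. The recursion permits every joint behavior with the correct marginals, including that of Popescu and Rohrlich [17]. A structural equation permits only the local hidden variable behaviors [10].

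With three binary confounders, our construction gives $[\underline\theta,\overline\theta]=[0,1]$ and $\Theta=[\frac14,\frac34]$. The second interval is the inequality of Clauser et al. [7]. For an earlier link between Bell inequalities and counterfactual models, see [21].

## 5 When are the effects point identified?

The recanting witness criterion [2] shows that $\theta$ is unidentified at some observed distributions. An investigator wants to know whether it is identified at the one at hand.

For a split variable $V_j$, remove the two main effects from $W_j^\perp$:
$$D_j(s,u,v)=W_j^\perp(s,u,v)-\int W_j^\perp(s,u',v)\,p_j^0(du'\mid h^0)-\int W_j^\perp(s,u,v')\,p_j^1(dv'\mid h^1)+W_{j-1}^\perp(s).$$
Let $\mathrm P^\perp$ be the law of the two trajectories when every split step uses the product law. Both $D_j$ and $\mathrm P^\perp$ are functions of the observed distribution.

**Theorem 4.** *For variables of any type, the following are equivalent:*

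1. *$\theta$ is point identified;*
2. *$\underline\theta=\overline\theta$;*
3. *$D_j=0$ almost surely under $\mathrm P^\perp$, for every split $V_j$.*

*When they hold, $\theta=\theta^\perp$. Otherwise $\theta^\perp$ is an interior point of $\Theta$.*

Thus an identified natural effect always equals its interventional analogue. The recursion also detects point identification correctly even where its bounds are not sharp.

With one visit, condition 3 says that
$$(l^0,l^1)\mapsto\int \mathrm E[Y\mid C,A=1,L=l^1,M=m]\,\mathrm P(dm\mid C,A=0,L=l^0)$$
is a sum of a function of $l^0$ and a function of $l^1$ on the relevant support. Absence of a confounder-mediator interaction, one of the sufficient conditions in [24], is a special case.

## 6 If independent errors are not assumed

In this section all state spaces are finite. We fix a value of $C$ and suppress it. Sharp marginal bounds are the averages over $C$ of the conditional ones.

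### 6.1 Unmeasured causes of the confounders and outcome

Longitudinal analyses often allow an unmeasured variable $U$ to affect all the confounders and the outcome. Suppose these variables are functions of exposure, history and $U$, while each mediator has its own error. Suppose $A$, $U$ and the mediator errors are mutually independent, and the observed probabilities are positive. It is convenient here to treat $Y$ as split, with $f=Y^1$.

A *plan* is an array $\xi(s)\ge0$, indexed by pairs of partial trajectories that agree on the mediators, such that $\xi(\emptyset)=1$ and
$$\xi(s,m,m)=\xi(s)\ \text{ at mediator steps},\qquad \sum_{u,v}\xi(s,u,v)=\xi(s)\ \text{ at other steps}.$$
This is the sequence form of a strategy in game theory [26]. A plan *matches the data* if, for each $a$ and each full trajectory $x$,
$$\sum_{s:\,s^a=x}\xi(s)=\prod_{j:\,V_j\text{ not a mediator}}p_j^a(x_j\mid x_{<j}).\tag{3}$$

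**Theorem 5.** *In this model, the possible laws of $(X^0,X^1)$ are exactly*
$$q(s)=\xi(s)\prod_{j:\,V_j\text{ a mediator}}p_j^0(s^0_j\mid s^0_{<j}),$$
*where $\xi$ ranges over the plans that match the data.*

### 6.2 No cross-world assumption

The single-world model [18, 20] assumes that $A$ is independent of the potential variables. It also assumes that, for each $a$ and each fixed trajectory $x$, the variables $V_j(a,x_{<j})$, $j=1,\dots,K$, are independent with laws $p_j^a(\cdot\mid x_{<j})$. It says nothing more about dependence across exposure conditions.

Say that arm $a$ *generates* $V_i$ if $V_i$ is split or is shared from arm $a$. Put
$$r_a(x_{\le j})=\prod_{i\le j:\ \text{arm $a$ generates }V_i}p_i^a(x_i\mid x_{<i}).$$

**Theorem 6.** *Let $q$ be a law on pairs of trajectories that agree on the shared variables. It is the law of $(X^0,X^1)$ in some single-world model if and only if*
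$$q(X^a_{\le j}=x_{\le j})\le r_a(x_{\le j})\qquad\text{for all }a,\ j,\ x_{\le j}.\tag{4}$$
*If no variable is split, the sharp upper bound on the probability of a set $E$ of trajectories is $\rho(\emptyset)$. Here $c=\min(r_0,r_1)$, $\rho(x)=c(x)\mathbf 1_E(x)$ for full trajectories, and*
$$\rho(h)=\min\Big\{c(h),\sum_v\rho(h,v)\Big\}$$
*for partial ones.*

The lower bound follows by taking complements. With one mediator and a binary outcome, the upper bound reduces to the known expression [14, 20]
$$\sum_m\min\{\mathrm P(M=m\mid A=0),\ \mathrm P(Y=1\mid A=1,M=m)\}.$$

In Theorems 5 and 6, $\theta$ is linear in the unknowns and the constraints are linear. The size of each program is polynomial in the number of observable trajectories. In view of Theorem 3(b), weakening the causal assumptions turns an NP-hard problem into a tractable one.

## 7 How to choose among the bounds

| Assumption | Confounders | Sharp bounds |
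|---|---|---|
| Independent errors | At most one discrete before the last, the rest continuous | Recursion (2) |
| Independent errors | Two or more discrete before the last | Contained in (2); NP-hard in general |
| Independent errors, with distributionally irrelevant intermediates allowed | Any | Recursion (2) |
| Unmeasured causes of confounders and outcome | Discrete data | Linear program of Theorem 5 |
| Single-world independence | Discrete data | Linear program of Theorem 6 |

The choice should follow from which independence assumptions are credible in the application. Under independent errors we recommend (2) for all variable types. It is always valid, and by Corollary 1 anything narrower depends on an assumption that would be hard to defend. Reporting $\underline\theta$ and $\overline\theta$ alongside $\theta^\perp$ then shows how far a natural effect can lie from the interventional effect usually estimated in its place.

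## 8 Concluding remarks

We have found the sharp bounds on natural effects under time-varying confounding, located the exact point at which the recursive solution stops being sharp, and characterized point identification.

Three matters remain open. First, our results concern identification. Lemma A.3 shows that the bounds are stable under errors in the fitted conditional laws, but we have not constructed robust or efficient estimators like those in [15]. Second, some path-specific effects require several versions of one variable under the same exposure level, and these fall outside our two-arm framework. Third, Section 6 is restricted to discrete data.

---

# Technical Appendix

## A Tools

### A.1 Quantile maps

Identify each state space with a Borel subset of the real line through a Borel isomorphism. Let $G_j^a(h,\cdot)$ and $Q_j^a(h,\cdot)$ be the distribution and quantile functions of $p_j^a(\cdot\mid h)$. On the null set where the quantile falls outside the state space, give it a fixed value inside. Both maps are jointly Borel.

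If $\varepsilon$ is uniform on $[0,1)$, then $Q_j^a(h,\varepsilon)\sim p_j^a(\cdot\mid h)$. If this law is atomless, then also
$$G_j^a\big(h,Q_j^a(h,\varepsilon)\big)=\varepsilon\quad\text{almost surely}.\tag{A1}$$

### A.2 Three lemmas

**Lemma A.1.** *The functions $\overline W_j$, $\underline W_j$, $W_j^\perp$ and $D_j$ are bounded and continuous.*

*Proof.* Use backward induction. Integrating a bounded continuous function against a weakly continuous kernel preserves boundedness and continuity. It remains to treat the supremum in (2); the infimum is the same.

Let $s_n\to s$. By Skorokhod's representation, the laws $p_j^a(\cdot\mid h_n^a)$ and $p_j^a(\cdot\mid h^a)$ can be coupled so that the distance between the two draws tends to zero in probability. Gluing these couplings to any member of $\Pi_j(s_n)$ produces a member of $\Pi_j(s)$, and conversely. All the marginals involved form a tight family, and $\overline W_j$ is bounded and uniformly continuous on compact sets. The two expected payoffs therefore differ by $o(1)$, uniformly in the member chosen. ∎

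A *shuffle* is a bijection of $[0,1)$ that, for some $N$, permutes the intervals $[(i-1)/N,i/N)$ by translations. Shuffles preserve Lebesgue measure and form a countable group. The next lemma is a form of a classical approximation [5].

**Lemma A.2.** *Let Borel maps $Q^0,Q^1$ carry Lebesgue measure on $[0,1)$ to laws $p^0,p^1$ on a Polish space. For bounded continuous $w$,*
$$\sup_{\tau\text{ shuffle}}\int_0^1w\big(Q^0(u),Q^1(\tau u)\big)\,du=\sup_\pi\int w\,d\pi,$$
*where $\pi$ ranges over couplings of $p^0$ and $p^1$.*

*Proof.* The left side is clearly at most the right. Fix $\pi$. Draw $(Z^0,Z^1)\sim\pi$, then draw $U^a$ from the conditional law of a uniform variable $U$ given $Q^a(U)=Z^a$. The law $\gamma$ of $(U^0,U^1)$ has uniform marginals. With $g(u,v)=w(Q^0(u),Q^1(v))$, we have $\int g\,d\gamma=\int w\,d\pi$.

For the partition into $N$ equal intervals $I_i$, the matrix with entries $N\gamma(I_i\times I_k)$ is doubly stochastic. By Birkhoff's theorem it can be approximated arbitrarily well by a rational doubly stochastic matrix. Subdividing the intervals according to a common denominator realizes that matrix by a shuffle. Hence there are shuffles $\tau_n$ such that the laws $\gamma_n$ of $(U,\tau_nU)$ converge weakly to $\gamma$.

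Fix $\eta>0$. By Lusin's theorem, $Q^0$ and $Q^1$ are continuous on a compact set $E$ of measure at least $1-\eta$. Extend $g$ from $E\times E$ to a continuous function on $[0,1]^2$ with the same bound. Under any law with uniform marginals, the integrals of $g$ and of its extension differ by at most $4\eta\|w\|_\infty$. Since $\eta$ is arbitrary, $\int g\,d\gamma_n\to\int g\,d\gamma$. ∎

**Lemma A.3.** *Let $0\le f\le1$. If every $p_j^a(\cdot\mid h)$ is changed by at most $\delta$ in total variation, each of $\inf\Theta$, $\sup\Theta$, $\underline\theta$ and $\overline\theta$ changes by at most $2K\delta$.*

*Proof.* A draw from $p$ can be converted to a draw from $p'$ as follows. Keep it with probability $\min(1,dp'/dp)$, and otherwise redraw from the normalized measure $(p'-p)_+$. This changes the draw with probability at most $\delta$, and can be done measurably in the history.

Apply this conversion to each structural equation, with fresh independent randomness. The result satisfies (1) for the new laws. The old and new trajectories agree unless one of at most $2K$ draws is changed. This proves the claim for $\Theta$.

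Applying the conversion to both coordinates of a coupling moves it by at most $2\delta$ in total variation. Backward induction in (2) gives the other two claims. ∎

## B Validity and sharpness of the recursion

Let $S_j=(X^0_{\le j},X^1_{\le j})$, and let $\mathcal F_j$ be generated by $C,\varepsilon_1,\dots,\varepsilon_j$.

### B.1 Proof of Theorem 1

The pair $S_{j-1}$ is $\mathcal F_{j-1}$-measurable, and $\varepsilon_j$ is independent of $\mathcal F_{j-1}$. At a split step, the conditional law of $(X_j^0,X_j^1)$ therefore belongs to $\Pi_j(S_{j-1})$. At a shared step, it is the law used in (2). Thus
$$\mathrm E[\overline W_j(S_j)\mid\mathcal F_{j-1}]\le\overline W_{j-1}(S_{j-1}),$$
and $\theta\le\overline\theta$. The lower bound is symmetric.

The value $\theta^\perp$ is attained by $F_j(a,h,\varepsilon_j)=Q_j^a(h,\varepsilon_j^a)$, where $\varepsilon_j=(\varepsilon_j^0,\varepsilon_j^1)$ is a pair of independent uniforms.

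Given two models, let an independent coin with success probability $t$ decide at each step which model's equation is used. Include that coin in $\varepsilon_j$. The mixture satisfies (1), and its value of $\theta$ is a polynomial in $t$ joining the two original values. So $\Theta$ is an interval. ∎

### B.2 Proof of Theorem 2

Fix $\delta>0$. We construct a model with independent uniform errors in which
$$\mathrm E[\overline W_j(S_j)\mid\mathcal F_{j-1}]\ge\overline W_{j-1}(S_{j-1})-\delta\qquad\text{for every }j.\tag{A2}$$
This gives $\theta\ge\overline\theta-K\delta$. Applying the result to $-f$ gives the lower endpoint.

Let $J$ be the last split index; if there is none, the theorem is immediate. Let $j^*<J$ be the discrete split index, if there is one.

For each split $j$ and each pair $s=(h^0,h^1)$, let $\tau_{j,s}$ be the first shuffle in a fixed enumeration such that
$$\int_0^1\overline W_j\big(s,Q_j^0(h^0,u),Q_j^1(h^1,\tau_{j,s}u)\big)\,du>\overline W_{j-1}(s)-\delta.\tag{A3}$$
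It exists by Lemmas A.1 and A.2, and it is a Borel function of $s$.

#### B.2.1 What each arm can reconstruct

Before step $j\le J$, define a *key* and two *labels*.

- The key $\kappa$ lists $C$, the shared values generated so far, and the errors of the continuous split variables generated so far.
- The label $\lambda^a$ is $X^a_{j^*}$ once step $j^*$ has occurred. Until then, or if there is no $j^*$, it is a fixed dummy value.

Write $\Lambda$ for the current finite set of possible labels. We maintain three Borel maps:

- a forest $\Gamma(\kappa)$ on the vertex set $\{0,1\}\times\Lambda$, each of whose edges joins a vertex of arm 0 to a vertex of arm 1;
- a history $H(\kappa,a,\lambda)$ for each vertex;
- a decoder $d^a$, defined on all histories and returning a key and a label.

They are to satisfy, almost surely and for both $a$,
$$(0,\lambda^0)\text{ and }(1,\lambda^1)\text{ are adjacent in }\Gamma(\kappa),\qquad X^a_{<j}=H(\kappa,a,\lambda^a),\qquad d^a(X^a_{<j})=(\kappa,\lambda^a).\tag{A4}$$
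Before step 1, take $\kappa=C$, a single edge, both histories equal to $C$, and the obvious decoders.

#### B.2.2 Shared steps

Set $F_j(a,h,\varepsilon_j)=Q_j^a(h,\varepsilon_j)$. Then (1) holds, and (A2) holds with no loss.

Append the shared value to the key and to the history of every vertex, and keep the forest. Both arms observe this value, so both decoders extend and (A4) is preserved. After step $J$ we use the same equations, with no bookkeeping.

#### B.2.3 Split steps other than $j^*$

Given a key $\kappa$, root each component of $\Gamma(\kappa)$ at its first vertex in a fixed order. Assign the identity shuffle to each root. Because there are no cycles, this extends uniquely to shuffles $\sigma(\kappa,a,\lambda)$ such that, along every edge from $(0,\lambda)$ to $(1,\lambda')$,
$$\sigma(\kappa,1,\lambda')=\tau_{j,s}\circ\sigma(\kappa,0,\lambda),\qquad s=\big(H(\kappa,0,\lambda),H(\kappa,1,\lambda')\big).$$
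These shuffles are Borel in $\kappa$. For an arbitrary history $h$, put $(\kappa,\lambda)=d^a(h)$ and define
$$F_j(a,h,\varepsilon_j)=Q_j^a\big(h,\ \sigma(\kappa,a,\lambda)\,\varepsilon_j\big).$$
This equation uses only $a$, $h$ and $\varepsilon_j$. Shuffles preserve the uniform law, so (1) holds at every history.

On the realized trajectories, (A4) shows that the two arms decode the same key and occupy adjacent vertices. Given $\mathcal F_{j-1}$, the variable $U=\sigma(\kappa,0,\lambda^0)\varepsilon_j$ is uniform, and
$$(X_j^0,X_j^1)=\big(Q_j^0(X^0_{<j},U),\ Q_j^1(X^1_{<j},\tau_{j,S_{j-1}}U)\big).$$
Hence (A3) gives (A2).

If $j=J$, nothing more is needed. If $j<J$, then $V_j$ is continuous. Append $\varepsilon_j$ to the key and keep the forest. Extend each vertex history $H=H(\kappa,a,\lambda)$ by the value $Q_j^a(H,\sigma(\kappa,a,\lambda)\varepsilon_j)$. By (A1), either arm recovers the new entry of the key as
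$$\varepsilon_j=\sigma(\kappa,a,\lambda^a)^{-1}\,G_j^a(X^a_{<j},X_j^a)\quad\text{almost surely}.$$
This defines the new decoders and preserves (A4).

#### B.2.4 The discrete step $j^*$

Up to this step the forest is a single edge. The key therefore determines both histories, say $s(\kappa)=(H^0(\kappa),H^1(\kappa))$.

The optimization in (2) is now a finite transportation problem, so it has an optimal vertex. The support of a vertex is a forest: mass could otherwise be moved around a cycle in either direction. Each forest supports at most one coupling with given marginals. Choosing the first forest that supports an optimal coupling thus gives a Borel choice $\pi_s$.

Let $(Z^0(s,\varepsilon),Z^1(s,\varepsilon))$ be a Borel realization of $\pi_s$ from a uniform $\varepsilon$. For a history $h$, let $\kappa$ be the key returned by $d^a(h)$, and set
$$F_{j^*}(a,h,\varepsilon_{j^*})=\begin{cases}Z^a(s(\kappa),\varepsilon_{j^*})&\text{if }h=H^a(\kappa),\\ Q_{j^*}^a(h,\varepsilon_{j^*})&\text{otherwise.}\end{cases}$$
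Condition (1) holds in both cases. By (A4), the first case applies almost surely in both arms, so (A2) holds with no loss.

Keep the key. Let $\Lambda$ be the state space of $V_{j^*}$, let the new forest be the support of $\pi_{s(\kappa)}$, and set $H(\kappa,a,\lambda)=(H^a(\kappa),\lambda)$. Each arm reads its label from its own history, so (A4) holds. This completes the construction.

#### B.2.5 Finite state spaces

When all spaces are finite, a model is described by one probability vector for each $j$, on the finite set of functions $(a,h)\mapsto v$, subject to the linear constraints (1). The set of models is compact and $\theta$ is continuous on it. Hence $\Theta$ is closed. ∎

### B.3 Proof of Corollary 1

Every coupling of the enlarged variables projects to a coupling of the original ones. Every coupling of the original ones extends by independent uniforms. Backward induction shows that the functions in (2) are unchanged. All split variables are now continuous, so Theorem 2 applies. ∎

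## C Proof of Theorem 3

### C.1 A family of distributions

Let $L_r$ and $L_{r'}$ be discrete, with $r<r'<T$. Let $Z$ be a $k\times k$ matrix with entries in $[-1,1]$. Take $C$ constant, $\mathrm P(A=1)=1/2$, and the following conditional laws.

- $L_r$ is uniform on $\{1,\dots,k\}$ if $A=0$, and equals 1 if $A=1$.
- $L_{r'}$ is uniform on $\{1,\dots,k\}$ if $A=1$, and equals 1 if $A=0$.
- Every other confounder is independent of its history. It is uniform on $\{-1,1\}$ if discrete, and on $[-2,-1]\cup[1,2]$ if continuous.
- The mediators before $M_T$ are constant, and $M_T=(L_r,\operatorname{sign}L_T)$.
- Given $M_T=(x,b)$, $L_{r'}=y$ and the rest of the history, $Y$ is Bernoulli with mean $\frac12(1+Z_{xy}\,b\operatorname{sign}L_T)$.

Write $x=L_r^0$, $y=L_{r'}^1$ and $B^a=\operatorname{sign}L_T^a$. In every model satisfying (1),
$$\theta=\tfrac12+\tfrac12\,\mathrm E[Z_{xy}B^0B^1].$$

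***The recursion.*** At $L_T$ we may choose $B^1=B^0$ or $B^1=-B^0$ according to $(x,y)$. At $L_r$ and at $L_{r'}$ one marginal is degenerate, so the coupling is unique. The other confounders do not affect the value. Therefore
$$\overline\theta,\ \underline\theta=\frac12\pm\frac1{2k^2}\sum_{x,y}|Z_{xy}|.\tag{A5}$$

***The identified set.*** Because $L_r^1$ and the early mediators are constant, the confounders in arm 1 do not depend on the error of $L_r$. Likewise, those in arm 0 do not depend on the error of $L_{r'}$.

Condition on all confounder errors except these two. Then $x$ is a function of the first error and $y$ of the second, and they are independent and uniform. Moreover $B^0$ is a function of $x$ alone, and $B^1$ is a function of $y$ alone. Consequently
$$|\mathrm E[Z_{xy}B^0B^1]|\le \frac{N(Z)}{k^2},\qquad N(Z)=\max_{u,v\in\{-1,1\}^k}u^\top Zv.$$

Equality is attainable with either sign. Let $u,v$ be maximizers, include a fair sign $\sigma$ in the error of $L_T$, and set $B^0=\sigma u_x$ and $B^1=\pm\sigma v_y$. If $L_T$ is continuous, give it an independent uniform magnitude. By Theorem 1,
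$$\Theta=\Big[\frac12-\frac{N(Z)}{2k^2},\ \frac12+\frac{N(Z)}{2k^2}\Big].\tag{A6}$$

### C.2 Part (a)

Let $k$ be a power of two and let $Z$ be a Hadamard matrix. Then (A5) gives $[\underline\theta,\overline\theta]=[0,1]$. Since $Z^\top Z=kI$, we have $N(Z)\le k^{3/2}$, so the half-width in (A6) is at most $1/(2\sqrt k)$. For $k=2$ we have $N(Z)=2$, which is the example in Section 4.

Choose $k\ge\eta^{-2}$. To obtain positivity, mix every conditional law with the uniform law on its state space, giving the latter weight $\eta/(4K)$. This preserves continuity and the variable types. By Lemma A.3, each endpoint moves by at most $\eta/2$, which proves (a).

### C.3 Part (b)

We use the standard link between $N(Z)$ and the maximum cut problem (see, e.g., [1]), which is NP-hard [11]. Given a graph on $k$ vertices, let $Z$ be its Laplacian divided by $k$. This matrix is positive semidefinite, so by Cauchy–Schwarz the maximum defining $N(Z)$ is attained with $u=v$.

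If $m$ is the size of a maximum cut, it follows that $N(Z)=4m/k$, and
$$\max\Theta=\frac12+\frac{2m}{k^3}.$$
Take $T=3$, so $K=7$, and mix with uniform laws using weight $1/(28k^3)$. The resulting tables are strictly positive, rational and of size polynomial in $k$. By Lemma A.3, $\max\Theta$ moves by at most $1/(2k^3)$. Its value to within $1/(4k^3)$ therefore determines $m$. ∎

## D Proof of Theorem 4

Statement 2 implies statement 1 by Theorem 1.

***Statement 3 implies statement 2.*** Let $\mathcal S_j$ be the support of $S_j$ under $\mathrm P^\perp$. By Lemma A.1, $D_j$ vanishes everywhere on $\mathcal S_j$.

Suppose $V_j$ is split, $s\in\mathcal S_{j-1}$, and $u,v$ lie in the supports of the two conditional laws at $s$. Then $(s,u,v)\in\mathcal S_j$. Indeed, by weak continuity, any open neighborhoods of $u$ and $v$ keep positive probability at all pairs near $s$. The same argument applies to $(s,v,v)$ at a shared step.

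We show by backward induction that $\overline W_j=\underline W_j=W_j^\perp$ on $\mathcal S_j$. This holds for $j=K$, and shared steps preserve it. At a split step with $s\in\mathcal S_{j-1}$, every coupling in $\Pi_j(s)$ is concentrated on pairs where $D_j=0$. On those pairs, $W_j^\perp(s,u,v)$ is a function of $u$ plus a function of $v$. Every coupling thus has the same integral, $W_{j-1}^\perp(s)$. This completes the induction, and $\underline\theta=\overline\theta=\theta^\perp$.

***Failure of statement 3 excludes statement 1.*** Suppose $D_j\ne0$ with positive probability for some split $j$. Rectangles form a $\pi$-system generating the product $\sigma$-field. Hence there are bounded Borel functions $g^0,g^1$ with
$$\beta:=\mathrm E^\perp\big[D_j(S_j)\,g^0(X^0_{\le j})\,g^1(X^1_{\le j})\big]\ne0.$$
The function $D_j$ has conditional mean zero in each of its last two arguments. Subtracting $\int g^a(h,v)\,p_j^a(dv\mid h)$ from $g^a$ therefore leaves $\beta$ unchanged. After centering in this way and rescaling, we may assume $|g^a|\le1$.

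At step $j$, let the error consist of a fair sign $\sigma$ and two independent uniforms. Arm $a$ uses its own uniform to draw from
$$\{1+\sigma g^a(h,v)\}\,p_j^a(dv\mid h).$$
Averaging over $\sigma$ gives (1). Conditionally on the past, the two draws have density $1+g^0g^1$ with respect to the product law. Use the product law at every other split step. Then
$$\theta=\theta^\perp+\mathrm E^\perp[W_j^\perp g^0g^1]=\theta^\perp+\beta,$$
because each term of $W_j^\perp-D_j$ is free of $u$ or of $v$, and the $g^a$ are centered.

Replacing $g^0$ by $-g^0$ gives $\theta^\perp-\beta$. Since $\Theta$ is an interval, $\theta^\perp$ lies in its interior. ∎

## E Weaker assumptions

### E.1 Proof of Theorem 5

Consider a model of Section 6.1. Fix the mediators at the values in $s$, and let $\xi(s)$ be the probability that all other variables in both arms take the values in $s$. This event depends only on $U$. Later mediators do not affect earlier variables, so $\xi$ is a plan.

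Each mediator error is independent of that mediator's observed history. By positivity, the mediator's structural law at each history equals $p_j^a$. The probability of an observed trajectory $x$ given $A=a$ is then the left side of (3) times the product of the mediator probabilities. Dividing by that product gives (3). The same factorization, applied to the two arms, gives the stated formula for $q$.

Conversely, let $\xi$ be a plan that matches the data. Construct $U$ as a table with one pair of values for each non-mediator variable and each possible sequence of preceding mediator values. Fill it in time order. Given the pair $s$ already determined along that mediator sequence, draw $(u,v)$ with probability $\xi(s,u,v)/\xi(s)$. Pairs with $\xi(s)=0$ are never reached.

Let each non-mediator equation return the entry of $U$ selected by its exposure and mediator history. Generate the mediators from $p_j^a$ with independent errors, and generate $A$ independently with its observed law. This model has plan $\xi$, and by (3) it reproduces the observed distribution. ∎

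### E.2 Proof of Theorem 6

Call a partial trajectory $x_{\le j}$ *open in arm* $a$ if $V_i(a,x_{<i})=x_i$ for every $i\le j$ that arm $a$ generates. In a single-world model this event has probability $r_a(x_{\le j})$. The realized trajectory $X^a_{\le j}$ is always open, so (4) is necessary.

***Construction.*** Suppose $q$ satisfies (4), and write $q_a(h)$ for the probability that arm $a$ begins with $h$. Draw $(X^0,X^1)\sim q$. For each arm, define the potential variables in time order, using fresh randomness for every draw.

1. If arm $a$ does not generate $V_j$, or if $h$ is not open, draw $V_j(a,h)$ from $p_j^a(\cdot\mid h)$.
2. Otherwise, if $h=X^a_{<j}$, set $V_j(a,h)=X_j^a$.
3. Otherwise, give $V_j(a,h)$ the value $v$ with probability
$$\frac{r_a(h,v)-q_a(h,v)}{r_a(h)-q_a(h)}.$$

The numerators in rule 3 are nonnegative by (4), and they sum to the denominator. If the denominator is zero, all numerators vanish and any rule may be used. By rule 2, the realized prefixes are open, and the two-arm counterfactual built from these potential variables is the pair $(X^0,X^1)$ that we drew.

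***Probability of being open.*** We claim that $h$ is open with probability $r_a(h)$. At a step not generated by arm $a$, neither openness nor $r_a$ changes. At a generated step, rule 2 applies with probability $q_a(h)$. By induction, rule 3 applies with probability $r_a(h)-q_a(h)$. So $(h,v)$ is open with probability
$$q_a(h,v)+\{r_a(h,v)-q_a(h,v)\}=r_a(h,v).$$

***Single-world independence.*** Fix trajectories $x$ and $x'$. We need
$$\mathrm P\{V_j(a,x_{<j})=x'_j\text{ for all }j\}=\prod_jp_j^a(x'_j\mid x_{<j}).\tag{A7}$$
The variables not generated by arm $a$ are independent of everything else and contribute their own factors.

Among the generated indices, let $i$ be the first with $x_i'\ne x_i$, or the last one if there is no such index. The conditions at generated indices up to $i$ say exactly that $(x_{<i},x_i')$ is open. This has probability $r_a(x_{<i},x_i')$, which is the required product. On this event, $x_{<j}$ is not open for any later generated index $j$. Rule 1 therefore supplies the remaining factors, and (A7) follows. Drawing $A$ independently completes the model.

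***Closed form.*** With no split variables, (4) says that the mass of each partial trajectory $h$ is at most $c(h)$. Backward induction shows that the mass in $E$ passing through $h$ is at most $\rho(h)$.

For attainment, start with $n(\emptyset)=\rho(\emptyset)$. Distribute each $n(h)$ among the extensions of $h$ subject to $n(h,v)\le\rho(h,v)$. This is possible because $n(h)\le\rho(h)\le\sum_v\rho(h,v)$, and it places total mass $\rho(\emptyset)$ in $E$.

If the next variable is shared from arm $b$, then $c(h,v)\ge c(h)\,p_j^b(v\mid h)$, so $\sum_vc(h,v)\ge c(h)$. Starting with $q(\emptyset)=1$, we can therefore choose successively
$$n(h,v)\le q(h,v)\le c(h,v)\qquad\text{with}\qquad\sum_vq(h,v)=q(h).$$
The resulting law satisfies (4) and gives $E$ probability at least $\rho(\emptyset)$. ∎
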